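\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sC}{\mathcal C}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sM}{\mathcal M}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cx}{\leq_{cx}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title{The size of the optimal martingale transport cost on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jourdain and Margheriti~\cite{JM20} proved that, for two laws on $\R$ in convex order, the least value of $\E|Y-X|$ over martingale couplings is comparable to the Wasserstein distance, and that the comparison fails for $\E|Y-X|^p$ when $p>1$. We give explicit and matching upper and lower bounds for this least value, for every $0<p\leq\infty$ and arbitrary integrable marginals. We also construct two martingale couplings, one of which is optimal up to an absolute factor for all $p\leq2$, and the other up to an absolute dilation for all $p\geq2$. The case $p=\infty$ is a version of Strassen's theorem with bounded increments. For concave costs we find that the martingale constraint raises the optimal cost by at most an absolute factor.

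As an application we obtain model-independent lower bounds of the correct order for forward-start power options.
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be probability laws on $\R$, and let $w_p$ be the infimum of $\E|Y-X|^p$ over all pairs with $X\sim\mu$ and $Y\sim\nu$. For $p\geq1$ there is a closed formula for $w_p$ in terms of quantile functions, and a single coupling is optimal for every such $p$. Martingale optimal transport, introduced by Beiglb\"ock et al.~\cite{BHP13} and Galichon et al.~\cite{GHT14}, adds the constraint $\E[Y|X]=X$. By a theorem of Strassen~\cite{Strassen65} the constraint can be met precisely when $\mu$ and $\nu$ are in convex order. The resulting infimum $m_p$ measures how far a martingale has to move in order to pass from $\mu$ to $\nu$. In finance it is the lowest price of a forward-start option which is consistent with the prices of vanilla options, a type of problem which goes back to Hobson and Neuberger~\cite{HN12}.

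Exact solutions are rare. For $p=2$ all martingale couplings have the same cost. Hobson and Klimmek~\cite{HK15} solved the case $p=1$ under a dispersion assumption on the marginals. The left-curtain coupling of Beiglb\"ock and Juillet~\cite{BJ16}, see also Henry-Labord\`ere and Touzi~\cite{HT16}, is optimal for functions of $y-x$ with convex derivative, but $|y-x|^p$ is of this form only when $p=2$.

For general marginals the best estimates we know of are due to Jourdain and Margheriti. In~\cite{JM20} they showed that $w_1\leq m_1\leq2w_1$, and that $m_p/w_p$ is unbounded when $p>1$. In~\cite{JM22} they proved the martingale Wasserstein inequality
\begin{equation}\label{eq:JM}
m_p\leq C_p\,w_p^{1/p}\,\sigma_p^{p-1},\qquad\mbox{where } \sigma_p^p=\min_c\int|y-c|^p\,\nu(dy),\quad p\geq1;
\end{equation}
see Jourdain and Shao~\cite{JS23} for the corresponding maximisation problem. For each $p>1$ the lower bound $w_p$ and the upper bound \eqref{eq:JM} can both miss $m_p$ by an arbitrarily large factor (Section~\ref{ssec:example}). The case $p=\infty$ asks when there is a martingale coupling with $|Y-X|\leq t$. Here Bayraktar et al.~\cite{BZZ21} give an abstract criterion which involves all continuous test functions, and Bayraktar and Zhang~\cite{BZ26} treat a one-sided constraint between two uniform laws. To our knowledge, the problem of reading off the order of magnitude of $m_p$ from the marginals has remained open for every $p\notin\{1,2\}$.

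We solve this problem for all $0<p\leq\infty$. The answer, Theorem~\ref{thm:values}, takes a different form in each of the ranges $p<1$, $1\leq p\leq2$ and $p>2$. In the first range $m_p$ is comparable to $w_p$, and to a Besov norm of $\nu-\mu$. In the second it is governed by the lengths of the excursions of the difference of the potentials of $\nu$ and $\mu$. In the third it is governed by the extent to which $\nu$ fails to be dominated in convex order by $\mu*\frac12(\delta_{-t}+\delta_t)$. In particular, this domination is necessary for a martingale coupling with $|Y-X|\leq t$, and sufficient for one with $|Y-X|\leq6t$. We assume nothing about the marginals beyond integrability. We do not find the exact value of $m_p$, and we have not tried to optimise the constants.

The proofs also yield a substitute for the quantile coupling. No single martingale coupling can be nearly optimal on both sides of $p=2$. Theorem~\ref{thm:couplings} shows that two couplings are enough, and that they serve for whole classes of costs. One consequence is that the inequality $m_1\leq2w_1$ extends, with a larger absolute constant, to every concave cost.

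\section{Preliminaries and set-up}

For a finite measure $\eta$ on $\R$ with finite first moment let $P_\eta(z)=\int(z-x)^+\eta(dx)$. We write $\eta\cx\chi$ if $\eta$ and $\chi$ have the same mass and first moment, and $P_\eta\leq P_\chi$. In this case every convex function between $P_\eta$ and $P_\chi$ equals $P_\xi$ for some $\xi$ with $\eta\cx\xi\cx\chi$. If $\eta$ is a probability measure we denote its distribution function by $F_\eta$ and its left-continuous quantile function by $G_\eta$. Then
\begin{equation}\label{eq:legendre}
P_\eta(z)=\max_{0\leq u\leq1}\Big\{uz-\int_0^uG_\eta(v)\,dv\Big\},
\end{equation}
and $u\in(0,1)$ is a maximiser whenever $G_\eta(u)\leq z\leq G_\eta(u+)$. We use $\|\cdot\|$ for the $L^1(\R)$ norm of a function and for the total variation of a measure, and we set $\rho_t=\frac12(\delta_{-t}+\delta_t)$.

Let $\Pi(\eta,\chi)$ be the set of measures on $\R^2$ with marginals $\eta$ and $\chi$. The subset $\Pi_M(\eta,\chi)$ of martingale couplings consists of those $\pi$ with $\int I_B(x)(y-x)\,\pi(dx,dy)=0$ for all Borel $B$. It is non-empty if and only if $\eta\cx\chi$, see~\cite{Strassen65}.

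Throughout, $\mu\cx\nu$ are integrable probability measures and
\[ D=P_\nu-P_\mu. \]
The function $D$ is non-negative and Lipschitz, and vanishes at $\pm\infty$. Moreover $D'=F_\nu-F_\mu$ is integrable and $D''=\nu-\mu$. Let $k_{x,y}(z)=(z-y)^+-(z-x)^++(y-x)I_{\{x<z\}}$. This equals $|y-z|$ for $x\wedge y<z\leq x\vee y$ and is zero elsewhere. For $\pi\in\Pi_M(\mu,\nu)$ the martingale property and Tonelli's theorem give
\begin{equation}\label{eq:triangle}
D(z)=\int k_{x,y}(z)\,\pi(dx,dy),\qquad\int(y-x)^2\,\pi(dx,dy)=2\int D(z)\,dz\in[0,\infty].
\end{equation}
In particular, if $D(z)=0$ then, for $\pi$-almost all $(x,y)$, the point $z$ does not lie strictly between $x$ and $y$.

For $h:[0,\infty)\to[0,\infty)$ define
\[ \sC_h(\pi)=\int h(|y-x|)\,\pi(dx,dy),\qquad\sW_h=\inf_{\Pi(\mu,\nu)}\sC_h,\qquad\sM_h=\inf_{\Pi_M(\mu,\nu)}\sC_h. \]
For $h(r)=r^p$ these infima are $w_p$ and $m_p$. Let $m_\infty$ be the infimum of those $t$ for which some martingale coupling is concentrated on $\{|y-x|\leq t\}$. If $h$ is convex and non-decreasing then $\sW_h=\int_0^1h(|G_\mu-G_\nu|)\,du$, see Villani~\cite[Chapter 2]{Villani03}.

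\begin{defn}
Let $\sH_0$ be the set of concave non-decreasing functions on $[0,\infty)$ which vanish at $0$. Let $\sH_1$ be the set of functions $r\mapsto\int_0^rf(s)\,ds$ with $f\in\sH_0$. Let $\sH_2$ be the set of functions $r\mapsto\phi(r^2)$ with $\phi$ convex, non-decreasing and $\phi(0)=0$.
\end{defn}

These classes contain $r^p$ for $0<p\leq1$, $1\leq p\leq2$ and $2\leq p<\infty$ respectively. For $t>0$ set
\[ f_t(r)=r\wedge t,\qquad g_t(r)=\int_0^rf_t(s)\,ds,\qquad h_t(r)=(r^2-t^2)^+. \]
The elements of $\sH_0$, $\sH_1$ and $\sH_2$ have the respective forms
\[ aI_{\{r>0\}}+br+\int f_t(r)\,\gamma(dt),\qquad ar+br^2+\int g_t(r)\,\gamma(dt),\qquad br^2+\int h_t(r)\,\gamma(dt), \]
where $a,b\geq0$ and $\gamma$ is a measure on $(0,\infty)$. The terms outside the integrals are increasing limits of multiples of $f_t$, $g_t$ or $h_t$, as appropriate. By monotone convergence it will therefore be enough to prove our inequalities for these three families. We will also use
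\begin{equation}\label{eq:powers}
\begin{aligned}
r^p&=p(1-p)\int_0^\infty f_t(r)\,t^{p-2}\,dt,&&0<p<1,\\
r^p&=\frac{p(p-2)}2\int_0^\infty h_t(r)\,t^{p-3}\,dt,&&2<p<\infty.
\end{aligned}
\end{equation}

\section{Two-sided bounds for the martingale transport cost}

Our bounds are expressed through three objects. For $s>0$ let $\sI_s$ be the collection of connected components of $\{D>s\}$, each of which is a bounded open interval. For $t>0$ let
\[ \Delta(t)=\int\big|(\nu-\mu)((z,z+t])\big|\,dz=\|D'(\cdot+t)-D'\| \]
and
\[ N(t)=\int n_t(z)\,dz,\qquad\mbox{where } n_t(z)=\Big(P_\nu(z)-\frac{P_\mu(z-t)+P_\mu(z+t)}2\Big)^+. \]
Observe that $N(t)=0$ if and only if $\nu\cx\mu*\rho_t$. This section is devoted to the following two results, in which infinite values are allowed.

\begin{thm}\label{thm:values}
Let $\mu\cx\nu$ be integrable probability measures on $\R$.
\begin{enumerate}
\item[(i)] If $0<p<1$ and $J_p=p(1-p)\int_0^\infty t^{p-2}\Delta(t)\,dt$, then $\frac12J_p\leq w_p\leq m_p\leq8400\,J_p$.
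\item[(ii)] If $1\leq p\leq2$ and $J_p=p\int_0^\infty\sum_{I\in\sI_s}|I|^{p-1}\,ds$, then $J_p\leq m_p\leq6J_p$.
\item[(iii)] If $2<p<\infty$ and $J_p=p(p-2)\int_0^\infty t^{p-3}N(t)\,dt$, then $J_p^{1/p}\leq m_p^{1/p}\leq37J_p^{1/p}$.
\item[(iv)] If $J_\infty=\inf\{t>0:\nu\cx\mu*\rho_t\}$, then $J_\infty\leq m_\infty\leq6J_\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:couplings}
Let $\mu\cx\nu$ be integrable probability measures on $\R$. There exist $\pi^-,\pi^+\in\Pi_M(\mu,\nu)$ such that
\begin{align*}
\sC_h(\pi^-)&\leq2800\,\sW_h&&\mbox{for all $h\in\sH_0$},\\
\sC_h(\pi^-)&\leq1900\,\sM_h&&\mbox{for all $h\in\sH_1$},\\
\sC_{h(\cdot/37)}(\pi^+)&\leq\sM_h&&\mbox{for all $h\in\sH_2$}.
\end{align*}
Moreover, $|y-x|\leq36\,m_\infty$ holds $\pi^+$-almost surely.
\end{thm}

\begin{rem}
Suppose $1<p<\infty$ and $\nu$ has a finite $p$-th moment. The Burkholder--Davis--Gundy and Doob inequalities, combined with the optimality of the Root and Rost embeddings (see Beiglb\"ock et al.~\cite{BCH17}), show that these embeddings attain $m_p$ up to a factor depending on $p$, for $p\geq2$ and $p\leq2$ respectively. That argument gives no formula for $m_p$, and its constants degenerate as $p\downarrow1$ and as $p\uparrow\infty$. We also note that the first inequality of Theorem~\ref{thm:couplings} is special to the line: by Br\"uckerhoff and Juillet~\cite{BrJ22} it fails in $\R^2$ for $h(r)=r$, whatever the constant.
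\end{rem}

We begin with bounded increments, and obtain $\pi^+$ by applying that case at every dyadic scale. Next we give an explicit coupling for the class $\sH_1$. Finally we cut $D$ into layers and apply the explicit coupling to each of them, which produces $\pi^-$.

\subsection{The case of bounded increments}

As in Chacon and Walsh~\cite{CW76}, we build potentials out of straight lines. If $\ell$ is affine then $\{\ell>P_\eta\}$ is an open interval, possibly empty or unbounded. We call its length the \emph{width of $\ell$ over $\eta$}.

\begin{lem}\label{lem:grid}
Let $\eta\cx\chi$ be probability measures and let $t>0$. Suppose $P_\chi$ is the supremum of a family of affine functions, each of width at most $t$ over $\eta$. Then some element of $\Pi_M(\eta,\chi)$ is concentrated on $\{|y-x|\leq3t\}$.
\end{lem}

\begin{proof}
Consider the grids $\Gamma_0=2t\Z$ and $\Gamma_1=t+2t\Z$. Let $P$ be the supremum of the affine functions which lie below $P_\chi$ on $\R$ and below $P_\eta$ on $\Gamma_1$. Every tangent to $P_\eta$ qualifies. Hence $P_\eta\leq P\leq P_\chi$, so that $P=P_\xi$ with $\eta\cx\xi\cx\chi$, and $P_\xi=P_\eta$ on $\Gamma_1$.

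We claim that $P_\xi=P_\chi$ on $\Gamma_0$. Take $z\in\Gamma_0$ and $\ell$ in the given family. If $\ell(z)\leq P_\eta(z)$ then $\ell(z)\leq P(z)$. Otherwise $\{\ell>P_\eta\}$ contains $z$, so it lies in $(z-t,z+t)$ and misses $\Gamma_1$. Then $\ell$ is one of the functions which define $P$, and again $\ell(z)\leq P(z)$. The claim follows on taking the supremum over $\ell$.

Let $(X,X',Y)$ be any martingale with marginals $\eta,\xi,\chi$. By the observation after \eqref{eq:triangle}, almost surely $X$ and $X'$ lie in a common closed cell of $\Gamma_1$, while $X'$ and $Y$ lie in a common closed cell of $\Gamma_0$. Two such cells which meet have a union of length $3t$.
\end{proof}

\begin{prop}\label{prop:bounded}
If some element of $\Pi_M(\mu,\nu)$ is concentrated on $\{|y-x|\leq t\}$ then $\nu\cx\mu*\rho_t$. Conversely, if $\mu\cx\nu\cx\mu*\rho_t$ then some element of $\Pi_M(\mu,\nu)$ is concentrated on $\{|y-x|\leq6t\}$.
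\end{prop}

\begin{proof}
A centred law on $[-t,t]$ is dominated by $\rho_t$ in convex order. Applying this to the conditional law of $Y-X$ given $X$ proves the first statement.

For the converse, suppose a tangent $\ell$ to $P_\nu$ has width greater than $2t$ over $\mu$. Then there is a point $z$ such that $\ell>P_\mu$ at both $z-t$ and $z+t$. This gives $P_\nu(z)\geq\ell(z)>P_{\mu*\rho_t}(z)$, contrary to hypothesis. So Lemma~\ref{lem:grid} applies with $2t$ in place of $t$.
\end{proof}

\begin{rem}
The factor $6$ cannot be replaced by a number smaller than $2$. If $\mu=\rho_a$ with $0<a<1$ and $\nu=\rho_1$, then $\nu\cx\mu*\rho_1$, but the only martingale coupling has jumps of size $1+a$.
\end{rem}

\subsection{The case of superquadratic costs}

We now make both halves of Proposition~\ref{prop:bounded} quantitative.

\begin{lem}\label{lem:lower2}
For all $\pi\in\Pi_M(\mu,\nu)$ and $t>0$ we have $2N(t)\leq\sC_{h_t}(\pi)$.
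\end{lem}

\begin{proof}
Define
\begin{equation}\label{eq:e}
e_t(d,w)=(w-d)^+-\frac{t+d}{2t}(w-t)^+-\frac{t-d}{2t}(w+t)^+.
\end{equation}
As a function of $d$ this is convex and vanishes at $\pm t$, so $e_t\leq0$ when $|d|\leq t$. When $|d|>t$ the graph of $e_t(d,\cdot)$ is a triangle with base $|d|+t$ and height $|d|-t$. Thus $\int e_t(d,w)^+dw=\frac12h_t(|d|)$ for all $d$.

Let $(X,Y)\sim\pi$. Since $(w+t)^+-(w-t)^+$ is bounded, the martingale property gives
\[ \E[e_t(Y-X,z-X)]=P_\nu(z)-\tfrac12P_\mu(z-t)-\tfrac12P_\mu(z+t). \]
Hence $n_t(z)\leq\E[e_t(Y-X,z-X)^+]$, and we integrate over $z$.
\end{proof}

For $T>0$ let $P^T$ be the supremum of the affine functions $\ell\leq P_\nu$ of width at most $T$ over $\mu$. Tangents to $P_\mu$ have width zero, so $P_\mu\leq P^T\leq P_\nu$. Therefore $P^T=P_{\mu_T}$ for a family $(\mu_T)_{T>0}$ which increases in convex order and lies between $\mu$ and $\nu$.

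An affine minorant $\ell$ of $P_\nu$ has slope in $[0,1]$, so $\ell-P_\mu$ is $1$-Lipschitz. It follows that $P^T\leq P_\mu+T$. If the slope is in $(0,1)$ then $\ell$ has finite width, and by \eqref{eq:legendre} the supremum of such minorants is $P_\nu$. Thus $P^T\to P_\mu$ as $T\downarrow0$ and $P^T\to P_\nu$ as $T\uparrow\infty$. Consequently $\mu_T$ converges weakly to $\mu$ and to $\nu$ in these two limits.

\begin{lem}\label{lem:area}
For all $t>0$ we have $\int(P_\nu-P^{3t})\,dz\leq4N(t)$.
\end{lem}

\begin{proof}
Fix $z$, suppose $0<\delta<P_\nu(z)-P^{3t}(z)$, and let $\ell$ be a tangent to $P_\nu$ at $z$. Then $\ell(z)-\delta>P^{3t}(z)\geq P_\mu(z)$. So the interval $\{\ell-\delta>P_\mu\}$ contains $z$ and, by the definition of $P^{3t}$, has length greater than $3t$. Choose a closed subinterval of length $3t$ which contains $z$. For $y$ in its middle third,
\[ n_t(y)\geq\tfrac12(\ell-P_\mu)(y-t)+\tfrac12(\ell-P_\mu)(y+t)>\delta. \]
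The middle third lies in $[z-2t,z+2t]$. Hence $t\,(P_\nu(z)-P^{3t}(z))\leq\int_{z-2t}^{z+2t}n_t(y)\,dy$, and it remains to integrate over $z$.
\end{proof}

\begin{prop}\label{prop:plus}
There exists $\pi^+\in\Pi_M(\mu,\nu)$ such that, for $(X,Y)\sim\pi^+$ and all $t>0$,
\[ \E\big[((|Y-X|-36t)^+)^2\big]\leq8N(t),\qquad\E\big[h_t(|Y-X|/37)\big]\leq2N(t). \]
\end{prop}

\begin{proof}
Let $n\in\Z$. The affine functions which define $P^{2^n}$ have width at most $2^n$ over $\mu$, and hence also over $\mu_{2^{n-1}}$. Lemma~\ref{lem:grid} gives a martingale coupling of $\mu_{2^{n-1}}$ and $\mu_{2^n}$ with increments bounded by $3\cdot2^n$. By Kolmogorov's extension theorem these couplings are the laws of the consecutive pairs of a Markov martingale $(X_n)_{n\in\Z}$.

As $n\to-\infty$, $X_n$ converges uniformly to a limit $X\sim\mu$, and $|X_n-X|\leq6\cdot2^n$. The laws of the $X_n$ are dominated by $\nu$ in convex order, so the martingale is uniformly integrable. As $n\to\infty$ it converges in $L^1$ to a limit $Y\sim\nu$. Since $\E[Y|X]=\E[X_n|X]$ for every $n$, we have $\E[Y|X]=X$. Let $\pi^+$ be the law of $(X,Y)$.

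Given $t$, choose $n$ with $3t\leq2^n<6t$. Then $|Y-X|-36t\leq|Y-X_n|$. By \eqref{eq:triangle} for the pair $(X_n,Y)$, and by Lemma~\ref{lem:area},
\[ \E[(Y-X_n)^2]=2\int(P_\nu-P^{2^n})\,dz\leq8N(t). \]
This proves the first bound. The second follows because $h_t(r/37)=0$ for $r\leq37t$, while for $r=37t+x$ with $x\geq0$ we have $h_t(r/37)=x(x+74t)/37^2\leq\frac14(x+t)^2=\frac14(r-36t)^2$.
\end{proof}

\subsection{The case of convex subquadratic costs}\label{ssec:nested}

For $h\in\sH_1$ set $A_h=\int_0^\infty\sum_{I\in\sI_s}h'(|I|)\,ds$. For a non-negative function $F$ and $t>0$ set
\[ A(t;F)=\int\Big(F(z)-\inf_{[z,z+t]}F\Big)\,dz,\qquad A(t)=A(t;D). \]
The integrand is the Lebesgue measure of the set of $s>0$ for which $\{F>s\}$ contains $z$ but does not contain $[z,z+t]$. By Tonelli's theorem,
\begin{equation}\label{eq:A}
A(t)=\int_0^\infty\sum_{I\in\sI_s}(|I|\wedge t)\,ds=A_{g_t}.
\end{equation}
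In particular $A$ is concave and non-decreasing, and it is unchanged if the window $[z,z+t]$ is replaced by $[z-t,z]$.

\begin{lem}\label{lem:lower1}
For $h\in\sH_1$ we have $A_h\leq\sM_h$ and $\sW_h\leq2A_h$.
\end{lem}

\begin{proof}
If $r=|y-x|$ and $0<s<r$ then $\{k_{x,y}>s\}$ is an interval of length $r-s$. The argument for \eqref{eq:A} therefore gives $A(t;k_{x,y})=g_t(r)$. An infimum of integrals is at least the integral of the infima, so \eqref{eq:triangle} yields $A(t)\leq\sC_{g_t}(\pi)$ for every $\pi\in\Pi_M(\mu,\nu)$. This proves the first claim.

For $u\in(0,1)$ let $K_u=[G_\nu(u),G_\mu(u))$, which is empty unless $G_\nu(u)<G_\mu(u)$. Then $y\in K_u$ if and only if $F_\mu(y)<u\leq F_\nu(y)$. Suppose $z$ belongs to some $K_u$, and let $z'=(z-t)\vee\inf\{G_\nu(u):z\in K_u\}$. Each $y\in(z',z]$ belongs to some $K_u$, and so $F_\nu(y)-F_\mu(y)=\Leb\{u:y\in K_u\}$. Hence
\[ D(z)-\min_{[z-t,z]}D\geq D(z)-D(z')\geq\int_0^1I_{\{z\in K_u\}}\,f_t(z-G_\nu(u))\,du. \]
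The outer inequality is trivial for all other $z$. Integrating over $z$ gives $A(t)\geq\int_0^1g_t((G_\mu-G_\nu)^+)\,du$. By reflection the same bound holds for the negative part, and the second claim follows.
\end{proof}

For the upper bound we work with quantile levels in place of positions. As in Hobson and Norgilas~\cite{HNor19}, this allows us to use two-point transitions whether or not $\mu$ has atoms. The coupling below belongs to the family of Jourdain and Margheriti~\cite{JM20}, in which levels where $G_\mu>G_\nu$ are paired with higher levels where $G_\mu<G_\nu$. What matters here is the choice of pairing. We pair the two ends of each excursion of an integrated quantile difference, in the manner of the excursion coupling of Juillet~\cite{Juillet20} in classical transport.

Let $\Psi(u)=\int_0^u(G_\mu-G_\nu)\,dv$, so that $\Psi(0)=\Psi(1)=0$. From \eqref{eq:legendre}, for $0<u<1$,
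\begin{equation}\label{eq:DPsi}
0\leq D(G_\nu(u))\leq\Psi(u)\leq D(z)\qquad\mbox{whenever }G_\mu(u)\leq z\leq G_\mu(u+).
\end{equation}
Since $\Psi$ is absolutely continuous, the area formula (see Leoni~\cite[Chapter 3]{Leoni09}) states that
\begin{equation}\label{eq:areaformula}
\int_0^1\phi(u)|\Psi'(u)|\,du=\int_0^\infty\sum_{u:\Psi(u)=s}\phi(u)\,ds\qquad\mbox{for all Borel }\phi\geq0.
\end{equation}
Call $s>0$ \emph{regular} if $\{\Psi=s\}$ is finite and, at each of its points, $G_\mu$ and $G_\nu$ are continuous and unequal. Apply \eqref{eq:areaformula} to $\phi=1$, and to the indicator of the set where $G_\mu=G_\nu$ or one of these functions jumps. We find that almost every $s$ is regular. For regular $s$, the left endpoints of the components of $\{\Psi>s\}$ are the points of $\{\Psi=s\}$ with $\Psi'>0$, and the right endpoints are those with $\Psi'<0$. So by \eqref{eq:areaformula} the measure
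\[ Q=\int_0^\infty\ \sum_{(u,v)\text{ a component of }\{\Psi>s\}}\delta_u\otimes\delta_v\ ds \]
has marginals $(G_\mu-G_\nu)^+du$ and $(G_\mu-G_\nu)^-dv$. For a component $(u,v)$ at a regular level write
\[ a=G_\nu(u)\ <\ x=G_\mu(u)\ \leq\ x'=G_\mu(v)\ <\ b=G_\nu(v), \]
and put $\alpha=x-a$ and $\alpha'=b-x'$. Let $\beta$ and $\beta'$ be the laws on $\{a,b\}$ with means $x$ and $x'$, that is,
\[ \beta=\delta_a+\alpha\,\frac{\delta_b-\delta_a}{b-a},\qquad\beta'=\delta_b-\alpha'\,\frac{\delta_b-\delta_a}{b-a}. \]
Define
\begin{equation}\label{eq:nested}
\pi^\circ=\int_{\{G_\mu=G_\nu\}}\delta_{G_\mu(u)}\otimes\delta_{G_\mu(u)}\,du+\int\Big(\frac{\delta_x\otimes\beta}{\alpha}+\frac{\delta_{x'}\otimes\beta'}{\alpha'}\Big)\,Q(du,dv).
\end{equation}
The measure in brackets is a martingale coupling of $\delta_x/\alpha+\delta_{x'}/\alpha'$ and $\delta_a/\alpha+\delta_b/\alpha'$. In view of the marginals of $Q$, it follows that $\pi^\circ\in\Pi_M(\mu,\nu)$.

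\begin{prop}\label{prop:nested}
For every $h\in\sH_1$,
\[ \sC_h(\pi^\circ)\leq2\sW_h+2A_h\leq\min\{4\sM_h,\,6A_h\}. \]
\end{prop}

\begin{proof}
The second inequality follows from Lemma~\ref{lem:lower1} and $\sW_h\leq\sM_h$. For the first, let $q(0)=0$ and $q(r)=h(r)/r=\int_0^1h'(\theta r)\,d\theta$. Then $q\leq h'$ on $(0,\infty)$, and $q$ belongs to $\sH_0$, so it is subadditive. The cost of the measure in brackets in \eqref{eq:nested} is
\[ \frac{b-x}{b-a}\big(q(\alpha)+q(b-x)\big)+\frac{x'-a}{b-a}\big(q(\alpha')+q(x'-a)\big)\leq2q(\alpha)+2q(\alpha')+2q(x'-x). \]
We have $\int(q(\alpha)+q(\alpha'))\,dQ=\int_0^1h(|G_\mu-G_\nu|)\,du=\sW_h$. It remains to show that $\int q(x'-x)\,dQ\leq A_h$.

Let $s$ be regular and let $(u,v)$ be a component of $\{\Psi>s\}$. The union of $[G_\mu(w),G_\mu(w+)]$ over $u<w<v$ is a non-empty interval with endpoints $x$ and $x'$. By \eqref{eq:DPsi} we have $D>s$ on it, so it is contained in some $I\in\sI_s$, and $q(x'-x)\leq h'(|I|)$. Again by \eqref{eq:DPsi}, $D(a)\leq s$ and $D(b)\leq s$, so that $I\subseteq(a,b)$. Since $G_\nu$ is non-decreasing, different components $(u,v)$ give disjoint intervals $(a,b)$, and hence different elements of $\sI_s$. Summing over the components and integrating over $s$ completes the proof.
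\end{proof}

\subsection{The case of concave costs}

We first show that, for the costs $f_t$ and $g_t$, it is enough to couple any two measures whose difference is $\nu-\mu$. The estimate for $g_t$ is of the type proved by von Bahr and Esseen~\cite{BE65}.

\begin{lem}\label{lem:cancel}
Let $\Lambda\in\Pi_M(\tilde\mu,\tilde\nu)$, where $\tilde\mu$ and $\tilde\nu$ are finite integrable measures with $\tilde\nu-\tilde\mu=\nu-\mu$. Then there exists $\pi\in\Pi_M(\mu,\nu)$ such that $\sC_{f_t}(\pi)\leq\sC_{f_t}(\Lambda)$ and $\sC_{g_t}(\pi)\leq2\sC_{g_t}(\Lambda)$ for all $t>0$.
\end{lem}

\begin{proof}
Write $\Lambda(dx,dy)=\tilde\mu(dx)K(x,dy)$, where $K(x,\cdot)$ has mean $x$. Let $\theta=\mu+\tilde\nu=\nu+\tilde\mu$ and $\kappa=d\tilde\mu/d\theta\in[0,1]$, so that $(1-\kappa)\theta=\nu$. Run a Markov chain from $X_0\sim\mu$ as follows. At $x$ the chain stops with probability $1-\kappa(x)$, and otherwise it takes a step according to $K$. Let $\sigma$ be the number of steps, and let $\theta_n$ be the law of $X_n$ restricted to $\{\sigma\geq n\}$.

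We have $\theta_0=\mu$ and $\theta_{n+1}=(\kappa\theta_n)K$. Since $\mu+(\kappa\theta)K=\theta$, induction on the partial sums gives $\sum_n\theta_n\leq\theta$. Hence $\E[\sigma]<\infty$. The law of $X_\sigma$ is $(1-\kappa)\sum_n\theta_n\leq\nu$, and equality holds because both sides have mass one. Further, since $\kappa\sum_n\theta_n\leq\tilde\mu$,
\[ \E\sum_{n<\sigma}h(|X_{n+1}-X_n|)\leq\sC_h(\Lambda)\qquad\mbox{for all Borel }h\geq0. \]
Taking $h(r)=r$ shows that the martingale $(X_{n\wedge\sigma})$ has integrable total variation. So the law $\pi$ of $(X_0,X_\sigma)$ lies in $\Pi_M(\mu,\nu)$.

The bound for $f_t$ follows from subadditivity. Now let $g(d)=g_t(|d|)$. Then $|g'|\leq t$ and $|g'(c+d)-g'(c)|\leq2f_t(|d|)$, whence $g(c+d)\leq g(c)+g'(c)d+2g(d)$. Apply this with $c=X_n-X_0$ and $d=X_{n+1}-X_n$, sum over $n<\sigma$ and take expectations. The linear terms have mean zero, and we obtain the bound for $g_t$.
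\end{proof}

It is convenient to replace $\Delta$ by the more regular function
\[ \Omega(t)=\sup_{s>0}\ (1\wedge t/s)\,\Delta(s), \]
and to introduce the averages $\bar D_t(z)=\frac1t\int_0^tD(z+s)\,ds$. The next lemma collects their elementary properties. It is proved in Appendix~\ref{app:proofs}.

\begin{lem}\label{lem:omega}
\begin{enumerate}
\item[(a)] $\Delta(t)\leq\Omega(t)\leq2\sC_{f_t}(\pi)$ for every $\pi\in\Pi(\mu,\nu)$, and $\Omega(t)\leq\frac6t\int_0^t\Delta(s)\,ds$.
\item[(b)] $\Omega$ is continuous and non-decreasing, with limit $2\|D'\|$ at infinity. The function $\Omega(t)/t$ is non-increasing, with limit $\|D''\|$ at zero.
\item[(c)] $\|D'-\bar D_t'\|\leq\Omega(t)$, $\|\bar D_t''\|\leq\Omega(t)/t$ and $\|\bar D_t'\|\leq2A(t)/t$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:minus}
There exists $\pi^-\in\Pi_M(\mu,\nu)$ such that, for all $t>0$,
\[ \sC_{f_t}(\pi^-)\leq1400\,\Omega(t),\qquad\sC_{g_t}(\pi^-)\leq1900\,A(t). \]
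\end{prop}

To prove this we cut $D$ into layers along a sparse sequence of scales. The choice of scales is the one used for $K$-divisibility in interpolation theory, see Brudnyi and Krugljak~\cite{BK91}. The extra difficulty is that each layer must be non-negative if it is to correspond to a martingale coupling.

Suppose for now that $\mu\neq\nu$ and that both have compact support. By Lemma~\ref{lem:omega}(b) we can choose $t_0$ with $\Omega(t_0)=\frac12\|D'\|$. Given $t_j$, put
\[ a_j=\Omega(t_j),\qquad b_j=\Omega(t_j)/t_j. \]
If $2b_j<\|D''\|$, let $t_{j+1}$ be the largest $t$ such that $\Omega(t)\leq a_j/2$ and $\Omega(t)/t\geq2b_j$. By continuity one of these two inequalities is an equality at $t_{j+1}$. Since $b_j$ at least doubles at each step, we reach a first index $n$ with $2b_n\geq\|D''\|$. We stop there and set $t_{n+1}=a_{n+1}=0$ and $b_{n+1}=\|D''\|$, so that $b_n\leq b_{n+1}\leq2b_n$. We claim that
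\begin{equation}\label{eq:scales}
\sum_{j=0}^n\min\{a_j,\,tb_{j+1}\}\leq6\,\Omega(t),\qquad t>0.
\end{equation}
If $t\geq t_0$ the sum is at most $2a_0\leq2\Omega(t)$. Suppose instead that $t_{i+1}\leq t<t_i$. The terms with $j>i$ add up to at most $2a_{i+1}\leq2\Omega(t)$, and those with $j<i$ to at most $2tb_i\leq2\Omega(t)$. Finally, either $a_i=2a_{i+1}$ or $b_{i+1}\leq2b_i$, so the term $j=i$ is also at most $2\Omega(t)$. This proves \eqref{eq:scales}.

Let $\sV$ be the space of continuous, compactly supported functions whose second distributional derivative is a finite signed measure. The following lemma is also proved in Appendix~\ref{app:proofs}.

\begin{lem}\label{lem:layers}
There exist $0\leq B_0\leq B_1\leq\dots\leq B_{n+1}=D$ in $\sV$ such that
\[ \|D'-B_j'\|\leq50a_j,\qquad\|B_j''\|\leq24b_j,\qquad0\leq j\leq n+1. \]
Moreover, $\|B_0'\|\leq6a_0$ and $B_0(z)\geq\min_{[z-2t_0,z+2t_0]}D$ for all $z$.
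\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:minus}]
The case $\mu=\nu$ is trivial. We first treat compactly supported marginals.

Let $L\in\sV$ be non-negative. The negative and positive parts of $L''$ both have mass $\frac12\|L''\|$, they have the same first moment, and their potentials differ by $L$. So they are in convex order. Let $\Lambda_L$ be their coupling \eqref{eq:nested}, rescaled to this mass (with $\Lambda_0=0$). For $h(r)=r$ we have $A_h=\frac12\|D'\|$ by the coarea formula, so Proposition~\ref{prop:nested} gives $\int|y-x|\,d\Lambda_L\leq3\|L'\|$. Using Proposition~\ref{prop:nested} again, together with \eqref{eq:triangle} and $g_t(r)\leq r^2/2$, we find
\begin{equation}\label{eq:onelayer}
\sC_{f_t}(\Lambda_L)\leq\min\Big\{3\|L'\|,\,\frac t2\|L''\|\Big\},\qquad\sC_{g_t}(\Lambda_L)\leq\min\big\{6A(t;L),\,\|L\|\big\}.
\end{equation}

Put $L_j=B_{j+1}-B_j\geq0$ for $0\leq j\leq n$. By Lemma~\ref{lem:layers}, $\|L_j'\|\leq75a_j$ and $\|L_j''\|\leq48b_{j+1}$. The measure
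\[ \Lambda=\Lambda_{B_0}+\sum_{j=0}^n\Lambda_{L_j} \]
is a martingale coupling whose marginals differ by $D''=\nu-\mu$. By \eqref{eq:onelayer}, \eqref{eq:scales} and Lemma~\ref{lem:omega}(b),
\[ \sC_{f_t}(\Lambda)\leq18\min\{a_0,tb_0\}+225\sum_{j=0}^n\min\{a_j,tb_{j+1}\}\leq1368\,\Omega(t). \]

Next consider $g_t$ with $t\leq t_0$. Lemma~\ref{lem:omega}(c) gives $2a_0=\|D'\|\leq a_0+2A(t)/t$, that is, $ta_0\leq2A(t)$. Hence
\[ \sC_{g_t}(\Lambda)\leq t\int|y-x|\,d\Lambda\leq t\Big(18a_0+225\sum_{j=0}^na_j\Big)\leq468\,ta_0\leq936\,A(t). \]
Now let $t>t_0$. Since $D$ has compact support, $A(r)=\int D(z)\,dz-\int\min_{[z+c,z+c+r]}D\,dz$ for all $r>0$ and $c\in\R$. The pointwise bounds on $B_0$ therefore give
\[ \sum_{j=0}^n\|L_j\|=\|D-B_0\|\leq A(4t_0)\leq4A(t),\qquad A(t;B_0)\leq A(t+4t_0)\leq5A(t). \]
By \eqref{eq:onelayer}, $\sC_{g_t}(\Lambda)\leq34A(t)$. An application of Lemma~\ref{lem:cancel} finishes the compactly supported case.

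In general, let $(X,Y)$ have a law in $\Pi_M(\mu,\nu)$. For $k\geq1$ put $Y_k=(Y\wedge k)\vee(-k)$ and $X_k=\E[Y_k|X]$. The laws of $X_k$ and $Y_k$ are compactly supported and in convex order. Let $D_k$, $\Omega_k$ and $\pi_k^-$ be the associated objects. Since $(X_k,Y_k)\to(X,Y)$ in $L^1$, we have $\epsilon_k:=\|D_k'-D'\|\to0$. Directly from the definitions, $\Omega_k(t)\leq\Omega(t)+2\epsilon_k$ and $A(t;D_k)\leq A(t)+t\epsilon_k$. The marginals of $\pi_k^-$ converge weakly and are uniformly integrable, so $(\pi_k^-)$ has a weak limit point $\pi^-$ in $\Pi_M(\mu,\nu)$. Both bounds pass to the limit because $\sC_{f_t}$ and $\sC_{g_t}$ are lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
For (i), multiply the inequalities
\[ \tfrac12\Delta(t)\leq\sC_{f_t}(\pi)\quad(\pi\in\Pi(\mu,\nu)),\qquad\sC_{f_t}(\pi^-)\leq\frac{8400}t\int_0^t\Delta(s)\,ds \]
by $p(1-p)t^{p-2}$ and integrate, using \eqref{eq:powers} and $\int_s^\infty t^{p-3}dt\leq s^{p-2}$. Part (ii) is Lemma~\ref{lem:lower1} and Proposition~\ref{prop:nested} with $h(r)=r^p$. For (iii), Lemma~\ref{lem:lower2} and Proposition~\ref{prop:plus} give
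\begin{equation}\label{eq:sandwich}
\sC_{h_t(\cdot/37)}(\pi^+)\leq2N(t)\leq\sC_{h_t}(\pi),\qquad\pi\in\Pi_M(\mu,\nu),
\end{equation}
and we integrate using \eqref{eq:powers}. Part (iv) is Proposition~\ref{prop:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:couplings}]
By Proposition~\ref{prop:minus} and Lemma~\ref{lem:omega}(a), $\sC_{f_t}(\pi^-)\leq2800\,\sC_{f_t}(\pi)$ for all $\pi\in\Pi(\mu,\nu)$. By Proposition~\ref{prop:minus} and Lemma~\ref{lem:lower1}, $\sC_{g_t}(\pi^-)\leq1900\,\sC_{g_t}(\pi)$ for all $\pi\in\Pi_M(\mu,\nu)$. For fixed $\pi$, these two inequalities and \eqref{eq:sandwich} extend to $\sH_0$, $\sH_1$ and $\sH_2$ respectively, and we then take the infimum over $\pi$. Finally, $N(t)=0$ for $t>m_\infty$, so the last statement follows from the first bound in Proposition~\ref{prop:plus}.
\end{proof}

\section{Robust bounds for forward-start options}

Let $X$ and $Y$ be the discounted prices of an asset at two future dates. If puts of all strikes are traded for both dates, then their prices are $P_\mu$ and $P_\nu$, and the models which fit these prices correspond to the elements of $\Pi_M(\mu,\nu)$. The lowest model price of the forward-start payoff $|Y-X|^p$ is $m_p$. Theorem~\ref{thm:values} estimates this price from the put prices, and Theorem~\ref{thm:couplings} supplies two models which nearly attain it.

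\subsection{A uniform initial law}\label{ssec:example}

We first show that two models are needed. Let $n\geq2$, let $\mu$ be uniform on $\{1,\dots,n\}$ and let $\nu=\mu*\rho_1$. Then
\[ \nu-\mu=\frac1{2n}(\delta_0-\delta_1-\delta_n+\delta_{n+1}), \]
and the graph of $D$ is a trapezium of height $1/(2n)$ with base $[0,n+1]$.

Every martingale coupling has $\E[(Y-X)^2]=1$. So for $q\geq2$ the model $Y=X\pm1$ is optimal, and $m_q=1$. A second model moves mass $1/(2n)$ from each of the points $1$ and $n$ to the set $\{0,n+1\}$, and leaves the rest in place. It gives
\[ m_p\leq\frac{n+n^p}{n(n+1)}, \]
which tends to zero as $n\to\infty$ if $p<2$. For $p<2<q$ and $\theta=(q-2)/(q-p)$, H\"older's inequality shows that every martingale coupling satisfies
\[ \Big(\frac{\E|Y-X|^p}{m_p}\Big)^\theta\Big(\frac{\E|Y-X|^q}{m_q}\Big)^{1-\theta}\geq m_p^{-\theta}\to\infty. \]
Thus no model is within a bounded factor of both $m_p$ and $m_q$, uniformly in $n$.

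The same example separates Theorem~\ref{thm:values} from the earlier estimates. Fix $p>1$. Then $m_p$ is of order $n^{(p\wedge2)-2}$; for $p\leq2$ this is Theorem~\ref{thm:values}(ii). On the other hand $w_p=1/n$, and the right-hand side of \eqref{eq:JM} is of order $n^{p-1-1/p}$. Each differs from $m_p$ by a positive power of $n$.

\subsection{Subhedging and price limits for general marginals}

For $p>2$ our lower bound is enforced by an explicit strategy. Given $z$ and $t$, consider the package which is long one put of strike $z$ for the second date, and short half a put at each of the strikes $z-t$ and $z+t$ for the first date. Between the two dates it also holds $((z+t-X)^+-(z-t-X)^+)/(2t)$ units of the asset. Its payoff is $e_t(Y-X,z-X)$, see \eqref{eq:e}, and the positive part of its price is $n_t(z)$.

Now hold $p(p-2)t^{p-3}\,dt\,dz$ units of every package whose price is positive. By the proof of Lemma~\ref{lem:lower2} and by \eqref{eq:powers}, the total payoff is at most $|Y-X|^p$ on every path. The total price is $J_p$. Conversely, under $\pi^+$ the option is worth at most $37^pJ_p$.

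The same packages test a price limit, by which we mean the belief that $|Y-X|\leq t$. Under this belief each package with parameter $t$ has a non-positive payoff. If one of them has a positive price, then selling it is an arbitrage. If none has, then $N(t)=0$, and by Proposition~\ref{prop:bounded} the put prices are fitted by a model which respects the limit $6t$.

Finally, suppose that marginals $\mu_0\cx\dots\cx\mu_k$ are given at several dates. Martingale couplings of consecutive marginals can be joined into a Markov martingale. Hence the lowest model price of the power variation $\sum_i|X_i-X_{i-1}|^p$ is the sum of the one-period values, and both theorems apply term by term with the same constants.

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:omega}]
(a) Taking $s=t$ in the definition gives $\Delta(t)\leq\Omega(t)$. For $\pi\in\Pi(\mu,\nu)$ we have $D'(z)=\int(I_{\{y\leq z\}}-I_{\{x\leq z\}})\,\pi(dx,dy)$. Up to sign, the integrand is the indicator of an interval of length $|y-x|$, and so $\Delta(s)\leq2\sC_{f_s}(\pi)$. Since $(1\wedge t/s)f_s\leq f_t$, we get $\Omega(t)\leq2\sC_{f_t}(\pi)$.

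Let $\omega=\frac1t\int_0^t\Delta(r)\,dr$. For $s\leq t$, average the inequality $\Delta(s)\leq\Delta(r)+\Delta(|s-r|)$ over $r\in(0,t)$ to obtain $\Delta(s)\leq3\omega$. For $s>t$ let $k=\lceil s/t\rceil\leq2s/t$. Then $\Delta(s)\leq k\Delta(s/k)\leq6\omega s/t$. Hence $\Omega(t)\leq6\omega$.

(b) The monotonicity of $\Omega(t)$, and that of $\Omega(t)/t=\sup_s\Delta(s)/(s\vee t)$, are clear. Together they imply continuity. The two limits are $\sup_s\Delta(s)$ and $\sup_s\Delta(s)/s$. Since $D'$ is integrable, $\Delta(s)\leq2\|D'\|$ and $\Delta(s)\to2\|D'\|$ as $s\to\infty$. Further, $\Delta(s)/s$ is the total variation of the convolution of $D''$ with the uniform law on $[-s,0]$. This is at most $\|D''\|$, and by lower semicontinuity it tends to $\|D''\|$ as $s\downarrow0$.

(c) We have $\|D'-\bar D_t'\|\leq\frac1t\int_0^t\Delta(s)\,ds\leq\Omega(t)$ and $\|\bar D_t''\|=\Delta(t)/t$. Also,
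\[ t|\bar D_t'(z)|=|D(z+t)-D(z)|\leq\Big(D(z)-\min_{[z,z+t]}D\Big)+\Big(D(z+t)-\min_{[z,z+t]}D\Big), \]
and each bracket has integral $A(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
We start with a piecewise linear minorant, of a kind which is standard in one-sided approximation (see Sendov and Popov~\cite{SP88}). Let $E\in\sV$ and $t>0$, and for $k\in\Z$ let $C_k=[kt,(k+1)t]$. Let $E^{[t]}\in\sV$ be affine on each $C_k$, with $E^{[t]}(kt)=\min_{C_{k-1}\cup C_k}E$. On $C_k$ the values of $E^{[t]}$ lie between the minimum of $E$ over $C_{k-1}\cup C_k\cup C_{k+1}$ and its minimum over $C_k$. Hence
\begin{equation}\label{eq:minorant1}
\min_{[z-2t,z+2t]}E\leq E^{[t]}(z)\leq E(z).
\end{equation}
For the same reason, both $\max_{C_k}(E-E^{[t]})$ and the absolute increment of $E^{[t]}$ over $C_k$ are bounded by the integral of $|E'|$ over these three cells. Summing over $k$,
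\begin{equation}\label{eq:minorant2}
\sum_k\max_{C_k}(E-E^{[t]})\leq3\|E'\|,\qquad\|(E^{[t]})'\|\leq3\|E'\|,\qquad\|(E^{[t]})''\|\leq\frac6t\|E'\|.
\end{equation}

Set $E_0=D$ and $E_j=D-\bar D_{t_j}$ for $1\leq j\leq n$, and define
\[ \phi_j=D-E_j+E_j^{[t_j]}. \]
We have $\|E_0'\|=2a_0$. For $j\geq1$, Lemma~\ref{lem:omega}(c) gives $\|E_j'\|\leq a_j$ and $\|(D-E_j)''\|\leq b_j$. So by \eqref{eq:minorant1} and \eqref{eq:minorant2}, for $0\leq j\leq n$ and with cells $C_k$ of length $t_j$,
\[ \phi_j\leq D,\qquad\sum_k\max_{C_k}(D-\phi_j)\leq6a_j,\qquad\|D'-\phi_j'\|\leq8a_j,\qquad\|\phi_j''\|\leq12b_j. \]

Let $B_j=\max\{\phi_0,\dots,\phi_j\}$ for $j\leq n$, and let $B_{n+1}=D$. The bounds for $j=n+1$ are trivial. Since $B_0=D^{[t_0]}$, \eqref{eq:minorant1} and \eqref{eq:minorant2} show that $B_0\geq0$ and give the last two assertions of the lemma.

Fix $j\leq n$, and let $\zeta$ be the sum of the negative parts of $\phi_0'',\dots,\phi_j''$. Each $\phi_i+P_\zeta$ with $i\leq j$ is convex, and hence so is $B_j+P_\zeta$. Thus $B_j\in\sV$, and the negative part of $B_j''$ is at most $\zeta$. For $F\in\sV$ the measure $F''$ has total mass zero, so $\|F''\|$ is twice the mass of its negative part. It follows that
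\[ \|B_j''\|\leq\sum_{i=0}^j\|\phi_i''\|\leq12\sum_{i=0}^jb_i\leq24b_j. \]

Finally let $F=B_j-\phi_j$, so that $0\leq F\leq D-\phi_j$ and $\|F''\|\leq36b_j$. On the interior $C_k^\circ$ of a cell, $F'$ differs from its average by at most $|F''|(C_k^\circ)$. The absolute increment of $F$ over the cell is at most $\max_{C_k}(D-\phi_j)$. Therefore
\[ \|F'\|\leq\sum_k\max_{C_k}(D-\phi_j)+t_j\|F''\|\leq42a_j, \]
and $\|D'-B_j'\|\leq\|D'-\phi_j'\|+\|F'\|\leq50a_j$.
\end{proof}

\end{document}
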